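# A short proof of the Geiss–Hernandez–Leclerc theorem on shifted quantum affine algebras and cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss, Hernandez and Leclerc proved that the $Q$-variables of Frenkel and Hernandez embed an infinite rank cluster algebra $\mathcal A_{w_0}$ as a dense subalgebra of a ring of series $K_{\mathbb Z}$. This ring is the Grothendieck ring of a category $\mathcal O_{\mathbb Z}$ for simply-laced shifted quantum affine algebras. We give a short, elementary proof, which includes the $QQ$-system and the formula for the stabilized $g$-vectors. Injectivity follows from a telescoping identity between lattices. Density needs only one kind of mutation.

## 1. Introduction

### Known proofs

The result in question is [GHL1, Theorem 7.4]. Its original proof has three main parts.

1. The stabilized $g$-vectors are computed using Auslander–Reiten slices, block matrices and a knitting algorithm [GHL1, §4]. Injectivity is deduced from this computation.
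2. The $Q$-variables are obtained by extending the Weyl group action of [FH1] on a sum of $|W|$ completed rings. Their leading monomials and the $QQ$-system are quoted from [FH2].
3. Density is obtained by showing that all $Q$-variables are cluster variables. This uses mutation sequences for braid moves and an additional three-term identity [GHL1, Propositions 3.5, 7.7 and 8.2].

The sequel [GHL2] treats all Cartan types and gives a different induction for the stabilized $g$-vectors. As its introduction explains, the embedding and its density then follow the same lines as in [GHL1].

A stronger result identifies the uncompleted cluster algebra with the Grothendieck ring of finite length modules. It is proved in [KLLPW], building on [FL] and [HZ], by means of truncated shifted Yangians and the geometry of bands and Bott–Samelson varieties. We neither use nor reprove it.

### What is new

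The contribution of this paper is the proof, which differs from the known ones in four ways.

* **Injectivity needs no cluster theory.** The leading exponents of the initial variables form a lattice basis because of the single identity (8).
* **Density needs no braid moves between seeds.** Translating one seed up and down is enough.
* **The $Q$-variables need no Weyl group action.** We construct them in one ring by summing geometric series, and check directly that they are the series of [GHL1].
* **The $g$-vector formula becomes a consequence of the basis property.** The $g$-vectors are coordinates in the bases above. They serve only to match our statement with that of [GHL1].

The argument works unchanged for every reduced word of $w_0$. It does not need, and we do not reprove, the mutation equivalence of seeds for different words.

The proof of the theorem assumes no result of [GHL1, GHL2, FH1, FH2]. Besides textbook facts on Weyl groups, we use the Laurent phenomenon [FZ1] to state the theorem, and the standard mutation rule for $g$-vectors in part (c).

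Several ideas are borrowed. The use of leading monomials, the translation of seeds by mutation, and approximation by the $Q$-variables of $e$ and $w_0$ come from [GHL1]. Solving Wronskian equations successively is the reproduction procedure of Mukhin and Varchenko [MV]; see also [FKSZ]. Uniqueness for difference equations is used as in [FH1]. The operators $\theta_i$ are a version of Chari's braid group action [C]. Lemma 3 adapts the textbook proof of positivity of roots [Hu, §5.4].

## 2. The theorem

Let $I$ be a Dynkin diagram of type $A$, $D$ or $E$, with adjacency $i\sim j$. Let $W$ be the Weyl group, $w_0$ its longest element, and $P$ the weight lattice. The fundamental weights are $\varpi_i$, and the simple roots are $\alpha_i=2\varpi_i-\sum_{j\sim i}\varpi_j$. Write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots. A *cone* is a set $\{\mu:\mu\le\lambda\}$.

Give adjacent nodes of $I$ opposite parities. Let $V$ be the set of $(i,r)\in I\times\mathbb Z$ such that $r$ has the parity of $i$. We call $r$ the *level* of $(i,r)$. Nodes that occur on the same level are never adjacent.

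Let $M=\bigoplus_{v\in V}\mathbb Ze_v$. Define automorphisms $\theta_i$ of $M$ by
$$\theta_ie_{i,r}=-e_{i,r-2}+\sum_{j\sim i}e_{j,r-1},\qquad \theta_ie_{k,r}=e_{k,r}\quad(k\ne i).$$
The map $\pi:M\to P$, $e_{i,r}\mapsto\varpi_i$, satisfies $\pi\theta_i=s_i\pi$.

### The rings

Let $\Lambda$ be the group ring of $\frac12P$, with basis $[\lambda]$. A *monomial of weight $\lambda$* is the product of $[\lambda]$ and a Laurent monomial in variables $\Psi_{i,a}$, where $i\in I$ and $a\in\mathbb C^*$. Let $\mathcal K$ be the ring of formal integer combinations of monomials that have finitely many terms of each weight and have all their weights in a finite union of cones. This is the ring $[\underline P]\otimes_{[P]}K$ of [GHL1].

We use only two properties of its topology. The coefficient of each monomial is continuous. A sum $\sum_k f_k$ converges if all its weights lie in one finite union of cones and each weight occurs in only finitely many $f_k$.

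Fix $q\in\mathbb C^*$ of infinite order, and abbreviate $\Psi_{i,q^r}$ to $\Psi_{i,r}$. Let $R\subset\mathcal K$ be the closed subring of series that involve only the $[\lambda]$ and the $\Psi_v$ with $v\in V$. Put
$$x_{i,r}=[-r\varpi_i/2]\,\Psi_{i,r},\qquad x^g=\prod_v x_v^{g_v}\quad(g\in M).$$
Each monomial of $R$ is uniquely of the form $[\lambda]x^g$.

For $w\in W$ and $(i,r)\in V$, we write $Q_{w\varpi_i,r}$ for the renormalized $Q$-variable $\underline Q_{w(\varpi_i),q^r}$ of [GHL1]. It is constructed in Section 4. By definition, $K_{\mathbb Z}$ is the closure of the $\Lambda$-algebra generated by these series.

### The seeds

Let $S\subset V$ be finite. Let $w_r$ be the product of the $s_i$ over all $(i,t)\in S$ with $t\ge r$, taken in order of decreasing level. Factors on the same level commute. Call $S$ *admissible* if the product over all of $S$ is a reduced expression for $w_0$.

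Split each $v\in S$ into a *red* vertex $v^+$ and, just below it, a *green* vertex $v^-$. Both keep the level of $v$. For $v\in V\setminus S$ put $v^+=v^-=v$. The quiver $\Gamma_S$ has these vertices and the arrows
$$(i,r-2)^+\to(i,r)^-,\qquad (i,r)^-\to(j,r-1)^+\ \ (j\sim i),\qquad v^+\to v^-\ \ (v\in S).$$

This is the construction of [GHL1, §3], without the renumbering of vertices. The quiver $\Gamma_c$ attached there to a Coxeter element $c$ is $\Gamma_S$, where $S$ is the vertex set of an Auslander–Reiten quiver. It is classical that this $S$ is admissible [B].

Let $\mathcal L$ be the Laurent polynomial ring over $\mathbb Z$ in variables $z_y$, one for each vertex $y$ of $\Gamma_S$. Let $\mathcal A\subset\mathcal L$ be the cluster algebra of $\Gamma_S$. For $\Gamma_S=\Gamma_c$ it is $\mathcal A_{w_0}$. We label the vertices by
$$f_{(i,r)^+}=Q_{w_{r+1}\varpi_i,\,r},\qquad f_{(i,r)^-}=Q_{w_r\varpi_i,\,r}.\tag{1}$$
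The two formulas agree when $(i,r)\notin S$.

**Theorem.** *Let $S$ be admissible.*

*(a) The assignment $z_y\mapsto f_y$ extends to an injective homomorphism of $\Lambda$-algebras $F:\Lambda\otimes\mathcal L\to K_{\mathbb Z}$.*

*(b) The closure of $F(\Lambda\otimes\mathcal A)$ is $K_{\mathbb Z}$, and $K_{\mathbb Z}=R$.*

*(c) If $f_y=Q_{w\varpi_i,r}$ and $w=s_{i_1}\cdots s_{i_t}$ is reduced, then the stabilized $g$-vector of $z_y$ exists and equals $\theta_{i_1}\cdots\theta_{i_t}e_{i,r}$.*

Part (c) shows that (1) is the assignment of [GHL1], which is specified there through stabilized $g$-vectors. So the case $\Gamma_S=\Gamma_c$ gives all of [GHL1, Theorem 7.4].

## 3. Pointed series

Call $f\in R$ *pointed* if it is a monomial $m$ plus terms of strictly smaller weight. We then write $m=\operatorname{lm}f$.

**Lemma 1.**

*(i) The pointed series form a multiplicative group, and $\operatorname{lm}$ is a homomorphism.*

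*(ii) Pointed series with distinct leading monomials are linearly independent.*

*(iii) An additive subgroup of $R$ is dense if every monomial $m$ of $R$ is the leading monomial of a pointed series $h_m$ in the subgroup.*

*Proof.* (i) Products of pointed series are pointed, and inverses are given by the geometric series.

(ii) In a nontrivial finite combination, a leading monomial of maximal weight cannot cancel.

(iii) Let the weights of $f\in R$ lie in a finite union of cones $D$. Only finitely many elements of $D$ have height above a given bound. So we can list $D$ as $\lambda_1,\lambda_2,\dots$ in order of weakly decreasing height. At step $k$, subtract from the current remainder the finite combination of the $h_m$, with $m$ of weight $\lambda_k$, that cancels its terms of weight $\lambda_k$. This affects only weights $\le\lambda_k$. The sum of these combinations converges to $f$. ∎

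## 4. The $Q$-variables

Let $\sigma$ be the $\Lambda$-linear automorphism $\Psi_{i,a}\mapsto\Psi_{i,aq^2}$ of $\mathcal K$. It preserves weights. Hence, for each positive root $\beta$, the operator $1-[-\beta]\sigma^{-1}$ is invertible on $\mathcal K$:
$$(1-[-\beta]\sigma^{-1})^{-1}=\sum_{k\ge0}[-k\beta]\,\sigma^{-k}.\tag{2}$$
This inverse sends a pointed series to a pointed series with the same leading monomial.

A *sequence* is a family $a=(a_r)$ in $R$, indexed by the even integers or by the odd integers. It has *degree* $\gamma\in P$ if $a_{r+2}=[-\gamma]\sigma(a_r)$ for all $r$. For example, $x_i=(x_{i,r})_r$ has degree $\varpi_i$. The *Wronskian* of two sequences of the same parity is
$$\{a,b\}_r=a_{r-1}b_{r+1}-a_{r+1}b_{r-1}.$$
Degrees add under products and under Wronskians.

**Proposition 2.** *There are sequences $Q_{w\varpi_i}=(Q_{w\varpi_i,r})_r$ of pointed series, of degree $w\varpi_i$, such that $Q_{\varpi_i}=x_i$ and*
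$$\{Q_{w\varpi_i},Q_{ws_i\varpi_i}\}=\prod_{j\sim i}Q_{w\varpi_j}\qquad(ws_i>w).\tag{3}$$
*The product $\theta_w=\theta_{i_1}\cdots\theta_{i_t}$ is independent of the reduced word for $w$, and*
$$\operatorname{lm}Q_{w\varpi_i,r}=x^{\theta_we_{i,r}}.\tag{4}$$

*Proof.* **Construction along a word.** To each reduced word for $w$ we attach sequences $(Q_k)_{k\in I}$ of pointed series, of degrees $w\varpi_k$. The empty word gets $(x_k)_{k\in I}$.

When we append a letter $i$ with $ws_i>w$, we change only $a=Q_i$. We replace it by the sequence $a'$ of degree $ws_i\varpi_i$ such that $\{a,a'\}=\prod_{j\sim i}Q_j$.

There is exactly one such $a'$. Indeed, put $u=a'/a$ and $\beta=w\alpha_i$, a positive root. The conditions are that $u$ has degree $-\beta$, which means $u_{r-2}=[-\beta]\sigma^{-1}u_r$, and that
$$u_r-u_{r-2}=h_r,\qquad\text{where}\quad h_r=\frac{\prod_{j\sim i}Q_{j,r-1}}{a_ra_{r-2}}.$$
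The sequence $h$ has degree $-\beta$. So the unique solution is $u_r=(1-[-\beta]\sigma^{-1})^{-1}h_r$. By (2), $a'_r$ is pointed and
$$\operatorname{lm}a'_r=\operatorname{lm}\Big(a_{r-2}^{-1}\prod_{j\sim i}Q_{j,r-1}\Big).$$
Comparing with the definition of $\theta_i$ gives (4) for the chosen word, by induction.

**Independence of the word.** Reduced words for the same element are connected by braid moves. The steps for two nonadjacent letters clearly commute. It remains to compare the reduced continuations $iji$ and $jij$ of a word for $w$, where $i\sim j$.

Put $a=Q_i$ and $b=Q_j$. Let $p$ be the product of the $Q_k$ over the neighbours $k\ne j$ of $i$. Let $p'$ be the product over the neighbours $k\ne i$ of $j$. The continuation $ij$ produces $a'$ and then $b''$, while $ji$ produces $b'$ and then $a''$, where
$$\{a,a'\}=bp,\qquad\{b,b''\}=a'p',\qquad\{b,b'\}=ap',\qquad\{a,a''\}=b'p.$$
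Put $c=\{a',a''\}/p$. The linear relation among three vectors in a plane gives, for $|r-t|=1$,
$$\{a',a''\}_r\,a_t=\{a,a''\}_r\,a'_t-\{a,a'\}_r\,a''_t .$$
Dividing by $p_r$, we get $c_ra_t=b'_ra'_t-b_ra''_t$. Therefore
$$a\,\{b,c\}=a'\{b,b'\}=a\,a'p'.$$
So $\{b,c\}=\{b,b''\}$. As degrees add, $c$ and $b''$ have the same degree, and uniqueness gives $c=b''$.

Thus $\{a',a''\}=b''p$. Moreover $a''$ has degree $ws_js_i\varpi_i=ws_is_js_i\varpi_i$. So the third step of $iji$ replaces $a'$ by $a''$, and $iji$ ends with the pair $(a'',b'')$. By symmetry, so does $jij$.

Hence $Q_k$ depends only on $w$. It is unchanged under $w\mapsto ws_i$ for $i\ne k$, and these $s_i$ generate the stabilizer of $\varpi_k$. So it depends only on $w\varpi_k$. Finally, (4) shows that $\theta_w$ depends only on $w$. ∎

### Comparison with the original definition

We check that these are the series of [GHL1, §§5–7]. The definition there uses a sum of completions and its projection $E$ to the first summand, which lies in $\mathcal K$. It also uses ring endomorphisms $\widetilde\Theta_i$ of that sum. They commute with $\sigma$, send $[\lambda]$ to $[s_i\lambda]$, and fix $\Psi_{j,a}$ for $j\ne i$. With $n_r=\prod_{j\sim i}\Psi_{j,r}$, the remaining defining formula is
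$$\widetilde\Theta_i\Psi_{i,r}=(1-[-\alpha_i])\frac{n_{r-1}}{\Psi_{i,r-2}}\,\Sigma_{i,r-2},$$
where the series $\Sigma_{i,r}$ solve
$$\Sigma_{i,r-2}=1+[-\alpha_i]\frac{\Psi_{i,r}\,n_{r-3}}{\Psi_{i,r-4}\,n_{r-1}}\,\Sigma_{i,r-4}.$$
Substitution gives
$$\Psi_{i,r-2}\,\widetilde\Theta_i\Psi_{i,r}-[-\alpha_i]\,\Psi_{i,r}\,\widetilde\Theta_i\Psi_{i,r-2}=(1-[-\alpha_i])\,n_{r-1}.\tag{5}$$

One then sets $X_{w\varpi_i,r}=E(\chi_{w\varpi_i}\widetilde\Theta_w\Psi_{i,r})$. Here $\widetilde\Theta_w$ is the product along a reduced word. The $\sigma$-invariant factors $\chi$ are defined by $\chi_{\varpi_i}=1$ and
$$(1-[-w\alpha_i])\,\chi_{w\varpi_i}\chi_{ws_i\varpi_i}=\prod_{j\sim i}\chi_{w\varpi_j}\qquad(ws_i>w).$$
Finally, $\underline Q_{\gamma,q^r}$ is $X_{\gamma,r}$ multiplied by the $[\lambda]$ that turns its leading monomial $\Psi^g$ into $x^g$.

Apply $\widetilde\Theta_w$ to (5), multiply by $\chi_{w\varpi_i}\chi_{ws_i\varpi_i}$, and project. For $ws_i>w$ this gives
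$$X_{w\varpi_i,r-2}X_{ws_i\varpi_i,r}-[-w\alpha_i]\,X_{w\varpi_i,r}X_{ws_i\varpi_i,r-2}=\prod_{j\sim i}X_{w\varpi_j,r-1}.\tag{6}$$
We also have $X_{\varpi_i,r}=\Psi_{i,r}$ and $X_{\gamma,r+2}=\sigma X_{\gamma,r}$.

Now let $\mu_{\gamma,r}$ be the weight of $\operatorname{lm}Q_{\gamma,r}$, for the series of Proposition 2. Then $\mu_{\gamma,r+2}=\mu_{\gamma,r}-\gamma$. In (3), the first product of the Wronskian has the same leading weight as the right side. The leading weight of the second product is lower by $w\alpha_i$. So the series $[-\mu_{\gamma,r}]Q_{\gamma,r}$ satisfy (6) and the two conditions after it.

These equations determine their solution, by induction on $\ell(w)$. Indeed, after division by $X_{w\varpi_i,r-2}X_{w\varpi_i,r}$, equation (6) prescribes the image of $X_{ws_i\varpi_i,r}/X_{w\varpi_i,r}$ under the invertible operator $1-[-w\alpha_i]\sigma^{-1}$. Hence $X_{\gamma,r}=[-\mu_{\gamma,r}]Q_{\gamma,r}$. By (4), this means $\underline Q_{\gamma,q^r}=Q_{\gamma,r}$.

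## 5. Two lemmas on leading exponents

Let $\epsilon_v$ be the coordinate forms on $M$. For a linear form $\phi$ on $M$, write $\phi\ge0$ if $\phi(e_v)\ge0$ for all $v$.

**Lemma 3.** *If $s_iw>w$, then $\epsilon_{i,r}\theta_w\ge0$ for all $(i,r)\in V$. The map $-\theta_{w_0}$ permutes the vectors $e_v$.*

*Proof.* We have $\epsilon_{i,r}\theta_i=-\epsilon_{i,r+2}$. If $j\neq i$ is not adjacent to $i$, then $\epsilon_{i,r}\theta_j=\epsilon_{i,r}$. If $j\sim i$, then
$$\epsilon_{i,r}\theta_j=\epsilon_{i,r}+\epsilon_{j,r+1},\qquad \epsilon_{i,r}\theta_j\theta_i=\epsilon_{j,r+1}.\tag{7}$$

We use induction on $\ell(w)$, the case $w=e$ being clear. Choose $j$ with $s_jw<w$. Write $w=uw'$, where $u\in\langle s_i,s_j\rangle$ and $w'$ is the shortest element of $\langle s_i,s_j\rangle w$. Lengths add, $u\ne e$, and $s_iu>u$. So either $u=s_j$, or $i\sim j$ and $u=s_js_i$. In both cases $\epsilon_{i,r}\theta_u$ is a sum of forms $\epsilon_{i,*}$ and $\epsilon_{j,*}$. Since $s_iw'>w'$ and $s_jw'>w'$, the induction hypothesis proves the first claim.

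It follows that $\epsilon_{i,r}\theta_{w_0}=-\epsilon_{i,r+2}\theta_{s_iw_0}\le0$ for all $(i,r)$. So $-\theta_{w_0}e_{k,t}$ has nonnegative integer coordinates. Its image under $\pi$ is the fundamental weight $-w_0\varpi_k$, so it is a single vector $e_v$. An automorphism that maps a basis into itself permutes it. ∎

Let $S$ be admissible and put $T_r=\theta_{w_r}$. Define $\mathbf b_y\in M$ by $\operatorname{lm}f_y=x^{\mathbf b_y}$. By (1) and (4), for $v$ of level $r$,
$$\mathbf b_{v^+}=T_{r+1}e_v,\qquad \mathbf b_{v^-}=T_re_v.$$

**Lemma 4.** *The vectors $\mathbf b_y$ form a basis $\mathcal B_S$ of $M$.*

*Proof.* Let $S_r$ be the set of elements of $S$ of level $r$. Let $M_r$ be the span of the $e_v$ of level $\ge r$. Let $M'_r$ be the span of the same vectors, omitting those with $v\in S_r$.

We have $T_r=T_{r+1}\tau$, where $\tau=\prod_{(i,r)\in S_r}\theta_i$. If $(j,r)\notin S$, then $\tau$ fixes every $e_{j,t}$. If $(i,r)\in S$ and $t\ge r+2$, then $\tau e_{i,t}$ is $-e_{i,t-2}$ plus a sum of such fixed vectors in $M_r$. Therefore $\tau M'_r=M_r$, that is,
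$$T_rM'_r=T_{r+1}M_r.\tag{8}$$

We claim that the $\mathbf b_y$ with $y$ of level $\ge r$ form a basis of $T_rM_r$. This is clear when $r$ is above all levels of $S$. Assume it for $r+1$. Adding the $\mathbf b_{v^+}$ for all $v$ of level $r$ gives a basis of $T_{r+1}M_r=T_rM'_r$. Adding next the $\mathbf b_{v^-}$ for $v\in S_r$ gives a basis of $T_rM_r$. This proves the claim.

For $r\ll0$ we have $T_r=\theta_{w_0}$. So the union of the $T_rM_r$ is $\theta_{w_0}M=M$. ∎

## 6. Proof of (a) and (b)

To mutate a labelled quiver at a vertex $l$, we mutate the quiver and replace the label $f_l$ by
$$f_l^{-1}\Big(\prod_{y\to l}f_y+\prod_{l\to y}f_y\Big).$$

**Lemma 5.** *Let $S$ be admissible and $(i,r)\in S$. Suppose that $S_{r-1}=\emptyset$ and $(i,r-2)\notin S$. Let $S'$ be obtained by replacing $(i,r)$ with $(i,r-2)$. Then $S'$ is admissible, and mutation at $l=(i,r)^-$ turns the labelled quiver $\Gamma_S$ into the labelled quiver $\Gamma_{S'}$.*

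*Proof.* The arrows into $l$ come from $(i,r)^+$ and $(i,r-2)$. The arrows out of $l$ go to the unsplit vertices $(j,r-1)$ with $j\sim i$. Mutation reverses these arrows, creates the arrows $(i,r)^+\to(j,r-1)$, and cancels the arrows $(j,r-1)\to(i,r-2)$. The result is $\Gamma_{S'}$, after the renaming
$$(i,r)^+,\ (i,r)^-,\ (i,r-2)\quad\longmapsto\quad(i,r),\ (i,r-2)^+,\ (i,r-2)^-.$$

The words of $S$ and $S'$ differ only by commutations, so $S'$ is admissible. Among the elements $w_t$, only $w_r=w_{r-1}$ changes. It becomes $w=w_rs_i<w_r$. Hence formula (1) gives the same labels for $S$ and $S'$, except at $l$. There $Q_{ws_i\varpi_i,r}$ becomes $Q_{w\varpi_i,r-2}$. The required exchange relation is
$$Q_{ws_i\varpi_i,r}\,Q_{w\varpi_i,r-2}=Q_{w\varpi_i,r}\,Q_{ws_i\varpi_i,r-2}+\prod_{j\sim i}Q_{w\varpi_j,r-1},$$
which is (3). ∎

Write $S+2k$ for the set $S$ with all levels raised by $2k$. Apply Lemma 5 once to each element of $S$, in order of increasing level. When $(i,r)$ is reached, all elements that were below level $r$ have moved to levels $\le r-3$, so the hypotheses hold. This *round* mutates once at each green vertex and turns $\Gamma_S$ into $\Gamma_{S-2}$. Mutations are involutions, so all the labelled quivers $\Gamma_{S+2k}$, $k\in\mathbb Z$, are obtained from $\Gamma_S$ by mutations.

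**Injectivity.** The $f_y$ are pointed, hence invertible in $R$. So $F:\Lambda\otimes\mathcal L\to R$ is well defined. It sends $[\lambda]\prod z_y^{n_y}$ to a pointed series with leading monomial $[\lambda]x^{\sum n_y\mathbf b_y}$. These monomials are distinct by Lemma 4. So $F$ is injective by Lemma 1(ii).

**Density.** The homomorphism $F$ preserves exchange relations, and all the labels are invertible. So every label of every $\Gamma_{S+2k}$ is the image of a cluster variable. A given vertex $(i,r)$ has label $Q_{\varpi_i,r}$ for $k\ll0$, and label $Q_{w_0\varpi_i,r}$ for $k\gg0$. Let $B$ be the $\Lambda$-algebra generated by these two families. Then
$$B\subset F(\Lambda\otimes\mathcal A)\subset R,\qquad B\subset K_{\mathbb Z}\subset R.$$
By (4) and Lemma 3, the leading monomials of the two families are all the $x_v$ and all the $x_v^{-1}$. Taking products, every monomial of $R$ is the leading monomial of a pointed element of $B$. By Lemma 1(iii), $B$ is dense in $R$.

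Hence $K_{\mathbb Z}=R$, and this ring is the closure of $F(\Lambda\otimes\mathcal A)$. This proves (a) and (b). ∎

## 7. Proof of (c)

We recall the definition in [GHL1, §§4.1–4.2]. After $k$ rounds, the initial seed becomes a seed with quiver $\Gamma_{S-2k}$. Index its vertices by $V$, numbering each column consecutively downwards so that the vertices above $S-2k$ keep their names. The mutations of Lemma 5 respect this numbering. Let $g^{(k)}$ be the $g$-vector of $z_y$ with respect to this seed. The *stabilized $g$-vector* is the eventual value of $g^{(k)}$.

The vector $g^{(0)}$ is the unit vector at $y$. When the reference seed is mutated at a vertex $l$ with $g_l\ge0$, the $g$-vector changes by
$$g'_l=-g_l,\qquad g'_u=g_u+\#\{l\to u\}\,g_l\quad(u\ne l).\tag{9}$$
This is the standard rule [FZ2, Conjecture 7.12], proved in [DWZ, Theorem 1.7].

**Claim.** *The vector $g^{(k)}$ is the coordinate vector of $\mathbf b_y$ in the basis $\mathcal B_{S-2k}$.*

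The claim implies (c). For large $k$, the support of $\mathbf b_y$ lies above $S-2k$, where the basis $\mathcal B_{S-2k}$ consists of the vectors $e_v$. So $g^{(k)}=\mathbf b_y$, which is the stated vector by (4).

*Proof of the claim.* It holds for $k=0$. In Lemma 5, the basis vector $\theta_w\theta_ie_{i,r}$ at $l$ is replaced by $\theta_we_{i,r-2}$. The sum of these two vectors is $\sum_{j\sim i}\theta_we_{j,r-1}$. This is the sum of the basis vectors at the targets of the arrows out of $l$. So (9) is exactly the formula for the change of coordinates.

Those targets are unsplit, so the coordinates at the green vertices still awaiting mutation do not change. By induction on $k$, it therefore suffices to show that every $\mathbf b_y\in\mathcal B_S$ has nonnegative coordinates at the green vertices of $\Gamma_{S-2k}$.

Fix $v=(i,r)\in S$, and put $\phi_k=\epsilon_{i,r-2k}T_r^{-1}$ for $k\ge0$. We evaluate $\phi_k$ on $\mathcal B_S$.

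* Suppose $y$ has level $>r$, or $y=u^+$ with $u$ of level $r$. By the proof of Lemma 4, $\mathbf b_y\in T_rM'_r$. So $\phi_k(\mathbf b_y)=0$.
* Suppose $y=u^-$ with $u\in S_r$. Then $\mathbf b_y=T_re_u$. So $\phi_k(\mathbf b_y)$ is $1$ if $u=v$ and $k=0$, and is $0$ otherwise.
* Suppose $y$ has level $t<r$. Then $\mathbf b_y=T_r\theta_we_{j,t}$ for some $j$ and some $w$ with $\ell(w_rw)=\ell(w_r)+\ell(w)$. Since $w_r$ has a reduced word ending in $i$, we have $s_iw>w$. Lemma 3 gives $\phi_k(\mathbf b_y)\ge0$. Also $\phi_0(\mathbf b_y)=0$, because the operators $\theta_j$ never raise levels.

Thus $\phi_0$ is the coordinate form of $\mathcal B_S$ at $v^-$. The same fact, applied to $S-2k$, shows that $\phi_k$ is the coordinate form of $\mathcal B_{S-2k}$ at $(i,r-2k)^-$. We have just seen that $\phi_k$ is nonnegative on $\mathcal B_S$. ∎

In [GHL1], the initial variable with stabilized $g$-vector $\theta_we_{i,r}$ is sent to $\underline Q_{w(\varpi_i),q^r}$, with $r$ written as $m_i+2s$. This vector determines $w\varpi_i$, through $\pi$. It then determines $r$, because changing $r$ translates its finite nonempty support. So by (c), that assignment is (1).

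## 8. The Grothendieck ring

For completeness we deduce the representation-theoretic form of the theorem, [GHL1, Theorem 9.15]. This step is the same as in [GHL1]. It uses the following facts from [H] about the category $\mathcal O^{\rm sh}$ of shifted quantum affine algebras, restricted to integral weights.

1. The $q$-character $\chi_q$ is an injective ring homomorphism $K_0(\mathcal O^{\rm sh})\to\mathcal K$. It defines the topology of $K_0(\mathcal O^{\rm sh})$.
2. The simple modules $L(m)$ are indexed by the monomials $m$ of integral weight. The series $\chi_q(L(m))$ is $m$ plus terms of smaller weight. The module $L(mm')$ is a subquotient of the fusion product of $L(m)$ and $L(m')$.
3. The modules $L([\lambda])$ and $L(\Psi_v)$ are one-dimensional. For $v\in V$, the series $\chi_q(L(\Psi_v^{-1}))$ lies in $R$. Indeed, after normalization it is a limit of $q$-characters of Kirillov–Reshetikhin modules [HJ, H], and these lie in $R$ by [FM].

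The Grothendieck group $K_0(\mathcal O_{\mathbb Z})$ is topologically spanned by the classes $[L(m)]$ with $m\in R$.

**Corollary.** *The algebra $\Lambda\otimes\mathcal A$ embeds as a dense subalgebra of $\Lambda\otimes_{\mathbb Z[P]}K_0(\mathcal O_{\mathbb Z})$.*

*Proof.* The coefficients of $q$-characters are nonnegative. So facts 2 and 3 give $\chi_q(L(m))\in R$ for every monomial $m\in R$ of integral weight. By fact 1 and Lemma 1(iii), $\chi_q$ identifies $\Lambda\otimes_{\mathbb Z[P]}K_0(\mathcal O_{\mathbb Z})$ with $R$. Now apply (a) and (b). ∎

## References

[B] R. Bédard, *On commutation classes of reduced words in Weyl groups*, European J. Combin. 20 (1999).

[C] V. Chari, *Braid group actions and tensor products*, Int. Math. Res. Not. (2002).

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II: applications to cluster algebras*, J. Amer. Math. Soc. 23 (2010).

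[FH1] E. Frenkel, D. Hernandez, *Weyl group symmetry of $q$-characters*, arXiv:2211.09779.

[FH2] E. Frenkel, D. Hernandez, *Extended Baxter relations and $QQ$-systems for quantum affine algebras*, Comm. Math. Phys. (2024); arXiv:2312.13256.

[FKSZ] E. Frenkel, P. Koroteev, D. Sage, A. Zeitlin, *$q$-Opers, $QQ$-systems, and Bethe Ansatz*, arXiv:2002.07344.

[FL] L. Francone, B. Leclerc, *Cluster structures on schemes of bands*, arXiv:2504.14012.

[FM] E. Frenkel, E. Mukhin, *Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras*, Comm. Math. Phys. 216 (2001).

[FZ1] S. Fomin, A. Zelevinsky, *Cluster algebras I: Foundations*, J. Amer. Math. Soc. 15 (2002).

[FZ2] S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).

[GHL1] C. Geiss, D. Hernandez, B. Leclerc, *Representations of shifted quantum affine algebras and cluster algebras I. The simply-laced case*, Proc. Lond. Math. Soc. (2024); arXiv:2401.04616.

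[GHL2] C. Geiss, D. Hernandez, B. Leclerc, *Representations of shifted quantum affine algebras and cluster algebras II: Non simply-laced types and cluster expansions*, arXiv:2610.37184.

[H] D. Hernandez, *Representations of shifted quantum affine algebras*, Int. Math. Res. Not. (2023); arXiv:2010.06996.

[HJ] D. Hernandez, M. Jimbo, *Asymptotic representations and Drinfeld rational fractions*, Compos. Math. 148 (2012).

[HZ] D. Hernandez, H. Zhang, *Jordan–Hölder property for shifted quantum affine algebras*, arXiv:2501.16859.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[KLLPW] J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet, A. Weekes, *Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott–Samelson variety*, arXiv:2607.04480.

[MV] E. Mukhin, A. Varchenko, *Discrete Miura opers and solutions of the Bethe Ansatz equations*, Comm. Math. Phys. 256 (2005); arXiv:math/0401137.
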